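\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\E{\mathbb{E}}
\newcommand\PR{\mathbb{P}}
\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\T{\mathcal{T}}
\newcommand\Y{\mathcal{Y}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\cn[1]{\|#1\|_{\mathrm{cut}}}
\newcommand\fn[1]{\|#1\|_{C_4}}
\newcommand\bff{\mathbf{f}}
\newcommand\bfh{\mathbf{h}}

\begin{document}

\title{Graph limits at every density and every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
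\maketitle

\begin{abstract}
Subgraph counts have a good limit theory at the two ends of the range of densities: the limits are kernels for dense graphs, and graphings for graphs of bounded degree. Bollob\'as and Riordan called for a theory covering both ends. Frenkel defined a notion of convergence that does so, but limit objects for it were known only in special cases.

We construct the limit objects in general. A \emph{local kernel} is a probability space with countably many partitions into cells, a bounded kernel on pairs that share a cell, and a remainder that plays no part in cycles. Every convergent sequence of graphs, whatever the growth of its degrees, converges to a local kernel. In the whole intermediate range, the limits are exactly those given by local kernels whose cells overlap in a sofic pattern.

For triangle-free subgraphs, and under an exponential bound on the counts, the same results hold for a two-parameter family of normalizations that also includes that of Bollob\'as and Riordan. Throughout this family, graphs that are close in the cut norm have close counts, and the limit can be chosen to describe vertex partitions as well as subgraphs.
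\end{abstract}

\tableofcontents

\section{Introduction}

For graphs with $n$ vertices and $\Theta(n^2)$ edges, Lov\'asz and Szegedy~\cite{LS} showed that limiting subgraph densities are those of a bounded kernel, and Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite{BCLSV} tied these densities to the cut metric. For graphs of bounded degree, the local limits of Benjamini and Schramm~\cite{BS} are represented by graphings; see \cite{AL,Elek,Lbook}.

Bollob\'as and Riordan~\cite{BR} took up the range in between. Most of their paper compares subgraph counts with those of $G(n,p)$, and they conjectured that, under a growth bound, the limits again come from a kernel. Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} disproved this by an example with too few triangles. In any case, comparison with $G(n,p)$ is useless for many graphs of interest. In a sparse network with a constant clustering coefficient, for instance, the normalized number of triangles tends to infinity. The last section of~\cite{BR} therefore proposes more general normalizations, and asks whether the resulting metrics come with matching random graph models. It names as the long-term goal a single theory containing the dense and the extremely sparse cases.

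Frenkel~\cite{Frenkel} introduced a normalization that connects the two cases: if the degrees are at most $d=d(n)$, divide the number of homomorphisms from a connected graph $F$ by $nd^{|F|-1}$. He proposed tentative limit objects, called graphonings, and found limits for sequences in which cycles have density zero, such as hypercubes. To our knowledge, no limit object has been found for a general convergent sequence. The other theories that reach across the intermediate range describe global structure: this is so for $L^p$ kernels~\cite{BCCZ}, for measures on the square~\cite{KLS1}, and for graphops~\cite{BSz}. Kunszenti-Kov\'acs, Lov\'asz and Szegedy~\cite{KLS2} recovered densities of triangle-free graphs from a measure on the square, provided that the measure is sufficiently smooth.

The rook's graph $K_d\,\square\,K_d$ shows why something new is needed. It is locally dense, but it is not close to a blow-up of a graph of bounded degree, since its rows and columns meet in single vertices. No one partition into sets of size comparable to $d$ displays its structure. Our starting point is that a bounded number of \emph{different} partitions always suffices, up to a remainder with few four-cycles.

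Our main aim is to turn this into a limit theory. We define local kernels, and prove that they represent all limits (Theorem~\ref{main}). We then prove a converse (Theorem~\ref{converse}): a local kernel is a limit, of explicit random graphs, as soon as the overlaps between its cells form a sofic equivalence relation, and the limits that we construct always have this property. So the only obstruction to being a limit is the one already present for bounded degree, where it is now known to be real~\cite{BCLV,BCV}. Both theorems apply to a family of normalizations that includes those of Frenkel and of Bollob\'as and Riordan. When the graphs are sparse even locally, we count only triangle-free subgraphs, as the example of~\cite{SSTZ} requires.

Section~\ref{sec_def} contains the definitions and the two main statements. In Section~\ref{sec_part} we prove the partition lemma and a counting lemma, and in Section~\ref{sec_limit} we construct the limit. Section~\ref{sec_compar} relates subgraph counts to the cut and partition metrics. Section~\ref{sec_models} is about random graph models, and contains the proof of the converse. We end with some remarks on what is left open.

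\section{Subgraph counts and local kernels}\label{sec_def}

\subsection{Normalizations}

Let $(G_n)$ be a sequence of graphs with $|G_n|=n$, defined for infinitely many $n$. Fix an integer $m=m(n)\ge2$ dividing $n$ and a real number $q=q(n)>0$. For a connected graph $F$ set
\[
 \tau(F,G_n)=\frac{\hom(F,G_n)}{n\,m^{|F|-1}\,q^{e(F)}}.
\]
We think of each vertex as having about $m$ vertices near it, and being joined to a proportion $q$ of these. Changing $m$ or $q$ by a constant factor only rescales the counts. So the divisibility condition is harmless: if $m=o(n)$ we may add a few isolated vertices, and if $m=\Theta(n)$ we may take $m=n$.

With $m=n$ and $q=1$ we obtain the dense homomorphism densities. With $m=n$ and $q=p$ we obtain the parameters $t_p$ of~\cite{BR}. With $m=d$ and $q=1$ we obtain Frenkel's densities, whose convergence for constant $d$ is that of Benjamini and Schramm.

\begin{assumption}[exponentially bounded counts]\label{A}
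For every connected graph $F$ we have $\limsup_n\tau(F,G_n)\le1$.
\end{assumption}

A bound $C^{e(F)}$ reduces to this on replacing $q$ by $Cq$, so for $m=n$ this is Assumption~3.2 of~\cite{BR}, stated for homomorphisms. It holds automatically if $q\ge1$ and the degrees are at most $mq$. In particular, it is no restriction in Frenkel's setting.

If $q$ is bounded away from zero, we call every connected graph \emph{admissible}. Otherwise, the admissible graphs are the connected triangle-free graphs.

\subsection{Local kernels}

Let $(X,\la)$ be a standard Borel probability space. A \emph{cell system} is a Borel map $x\mapsto\mu_x$ from $X$ to the probability measures on $X$, such that $\int\mu_x\,d\la(x)=\la$ and each $\mu_x$ is concentrated on the \emph{cell} $S(x)=\{y:\mu_y=\mu_x\}$. This is just a measurable partition together with its conditional measures. We write $\mu_S$ for the measure on a cell $S$. Each cell stands for a set of $m$ vertices.

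Given cell systems $\PP_1,\PP_2,\ldots$, we write $S_j(x)$ and $\mu_{j,x}$ for the cell of $x$ in $\PP_j$ and its measure. Let $R_j\subset X^2$ be the set of pairs lying in a common cell of $\PP_j$, and let $R=\bigcup_jR_j$.

\begin{definition}
A \emph{local kernel} $\K$ consists of a space $(X,\la)$ with cell systems $\PP_1,\PP_2,\ldots$, a symmetric Borel function $\ka:X^2\to[0,1]$ vanishing outside $R$, and a Borel family $(P_x)$ of measures on $X$ of mass at most $1$. We require that $\la(dx)P_x(dy)$ be symmetric, and that the following hold.
\begin{enumerate}
\item[(K1)] For any two cells $S,S'$, the measures $\mu_S$ and $\mu_{S'}$ agree on $S\cap S'$.
\item[(K2)] For every $x$ and every cell $S$, whether or not it contains $x$, the restriction of $P_x$ to $S$ is $\ka(x,y)\,\mu_S(dy)$.
\end{enumerate}
\end{definition}

The measure $P_x$ describes the neighbourhood of $x$. Let $\eta_x$ be its restriction to the points sharing no cell with $x$; this is the \emph{remainder}. By (K2), $\eta_x$ gives measure zero to every cell. By (K1), the symmetric probability measures $\rho_j=\la(dx)\mu_{j,x}(dy)$ are the restrictions to the sets $R_j$ of one $\sigma$-finite measure $\rho$ on $R$.

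Following Frenkel~\cite{Frenkel}, we define densities by means of a spanning tree. Let $F$ be connected, and let $T$ be a spanning tree with root $o$, in which $v\ne o$ has parent $v^-$. Define a measure on $X^{V(F)}$ by
\begin{equation}\label{tauF}
 \tau_F(dx)=\la(dx_o)\prod_{v\ne o}P_{x_{v^-}}(dx_v)\prod_{uv\in E(F)\setminus E(T)}\ka(x_u,x_v),
\end{equation}
and let $\tau(F,\K)$ be its total mass.

\begin{lemma}\label{welldef}
The measure $\tau_F$ does not depend on $T$ or $o$. Its one-vertex marginals are at most $\la$, and its two-vertex marginals, restricted to $R$, are at most $\rho$.
\end{lemma}
\begin{proof}
As $\la(dx)P_x(dy)$ is symmetric, the root may be moved along an edge of $T$. Next, for all $x$ and $x'$ we have
\begin{equation}\label{swap}
 \ka(x',y)\,P_x(dy)=\ka(x,y)\,P_{x'}(dy).
\end{equation}
Indeed, by (K2) both sides are concentrated on the countably many sets $S_i(x)\cap S_j(x')$. On such a set they equal $\ka(x,y)\ka(x',y)$ times $\mu_{j,x'}$ and $\mu_{i,x}$ respectively, so they agree by (K1).

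Suppose that $a'v$ is an edge of $F$ not in $T$, and that $av$ is the other edge at $v$ of the cycle in $T+a'v$. Taking $a$ as the root, \eqref{swap} shows that $T$ and $T-av+a'v$ give the same measure. Repeating this move, we can shift the missing edge to any position on the cycle. Any two spanning trees are connected by such exchanges.

For the marginal at $v$, take $v$ as the root. For the marginal at $(u,v)$, take $u$ as the root, and note that $P_{x_{v^-}}\le\mu_{j,x_u}$ on $S_j(x_u)$ by (K2), whatever the value of $x_{v^-}$.
\end{proof}

\begin{example}
{\bf Kernels and graphings.} If $X$ is a single cell, then $\K$ is an ordinary kernel with its usual densities. A graphing on an atomless space is a local kernel with $m=2$: cover its edges by Borel perfect matchings, take the matched pairs as cells, and let $\ka=1/q$ on the edges, for a large enough constant $q$.
\end{example}

\begin{example}
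{\bf Three intermediate limits.} The graphs $K_m\,\square\,K_m$, with $q=2$, converge to the unit square, with the horizontal and the vertical lines as cells and $\ka=1/2$ on $R$.

Next let $q=1$, $m\to\infty$ and $m=o(n)$. The $\lfloor m/2\rfloor$th power of $C_n$ converges to an irrational flow on the torus. The cells are unit segments of flow lines, in two staggered systems, and $\ka=1$ on pairs at distance at most $1/2$ along a flow line. Finally, $G(n,m/n)$ converges to a pure remainder: the cells are points, $\ka=0$, and $P_x=\la$ is atomless.
\end{example}

\subsection{The limit theorem and its converse}

We say that cells $S$ and $S'$ \emph{overlap} if $\mu_S(S')>0$. Let $\Y_k$ be the space of cells of $\PP_1,\ldots,\PP_k$, with cells of different systems regarded as distinct, and let $\nu$ be the sum of the laws of the $S_j(x)$, $j\le k$. A cell overlaps only countably many others, and $\mu_S(S')=\mu_{S'}(S)$. So overlapping generates a countable Borel equivalence relation on $\Y_k$ that preserves $\nu$. We call it the $k$th \emph{skeleton}.

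Such a relation is \emph{sofic} if the following holds. Take finitely many Borel involutions whose graphs lie in the relation, and a Borel colouring with finitely many colours. Then the distribution of the labelled, coloured neighbourhood of a random point, of any fixed radius, is a limit of the corresponding distributions for finite coloured sets with involutions. Elek and Lippner~\cite{EL} showed that it suffices to check this for one generating sequence of involutions and colourings from a generating algebra of sets, and that treeable relations are sofic. Subrelations of sofic relations are clearly sofic. We call $\K$ \emph{sofic} if all its skeletons are.

\begin{theorem}\label{main}
Let $m$ and $q$ be arbitrary, and let $(G_n)$ satisfy Assumption~\ref{A}. Then there are a sofic local kernel $\K$ and a subsequence along which
\[
 \tau(F,G_n)\to\tau(F,\K)
\]
for every admissible graph $F$. If $m=n$, then $\K$ may be taken to have a single cell.
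\end{theorem}

\begin{theorem}\label{converse}
Suppose that $m\to\infty$, $n/m\to\infty$, $q\le1$ and $q=m^{-o(1)}$. For every sofic local kernel $\K$ there is a sequence $(G_n)$ with $\tau(F,G_n)\to\tau(F,\K)$ for every connected graph $F$.
\end{theorem}

Since $\tau(F,\K)\le1$, the sequence in Theorem~\ref{converse} satisfies Assumption~\ref{A}. In this range, then, the possible limits of the admissible counts are exactly the densities of sofic local kernels. In particular, for graphs of maximum degree at most $d$, the set of limits of all counts is the same for every $d=d(n)$ with $d\to\infty$ and $d=o(n)$.

\section{Partitions and the cut norm}\label{sec_part}

Until the end of Section~\ref{sec_compar}, $(G_n)$ satisfies Assumption~\ref{A}. We usually suppress $n$. Let $V_n=V(G_n)$, let $\la_n$ be the uniform distribution on $V_n$, and let $U$ be the adjacency matrix divided by $q$. For functions $A,B$ on $V_n^2$ put
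\[
 \ip AB=\frac1{nm}\sum_{x,y}A(x,y)B(x,y),\qquad
 (A\circ B)(x,y)=\frac1m\sum_zA(x,z)B(z,y).
\]
Let $\|A\|_s=\ip{|A|^s}{1}^{1/s}$, and let $\cn A$ be the maximum of $|\ip A{\phi\otimes\psi}|$ over $\phi,\psi:V_n\to[-1,1]$. For symmetric $A$ let
\[
 \tau(F,A)=\frac1{nm^{|F|-1}}\sum_{x\in V_n^{V(F)}}\ \prod_{uv\in E(F)}A(x_u,x_v).
\]
Thus $\tau(F,U)=\tau(F,G_n)$. We write $\tau_{F,n}$ for the measure giving each $x$ its contribution to $\tau(F,U)$. The quantity $\fn A=\tau(C_4,A)^{1/4}=\|A\circ A\|_2^{1/2}$ is a multiple of the Schatten $4$-norm, so it obeys the triangle inequality.

Applying the Cauchy--Schwarz inequality, and Assumption~\ref{A} for two copies of $F$ joined at $v$, we see that for $W\subset V_n$,
\begin{equation}\label{ui}
 \tau_{F,n}\{x_v\in W\}\le(1+o(1))\,\la_n(W)^{1/2}.
\end{equation}
The $s$th moment of the normalized degree $m^{-1}\sum_yU(x,y)$ is $\tau(K_{1,s},U)$. So for some $\delta_n\to0$, only $o(n)$ vertices have normalized degree above $1+\delta_n$. Delete the edges at these vertices, and divide $U$ by $1+\delta_n$. By \eqref{ui}, this changes each $\tau_{F,n}$ by $o(1)$ in total variation. \emph{We therefore assume that all normalized degrees are at most $1$.}

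Let $Q=U\circ U$ be the normalized codegree. For each $s$,
\begin{equation}\label{codeg}
 \|Q\|_s^s=\tau(K_{2,s},U)\le1+o(1),\qquad\text{and hence}\qquad\ip{Q^2}{1_{Q>2}}\to0.
\end{equation}
From now on, a \emph{partition} $\PP$ of $V_n$ is a partition into cells of size $m$, and $R_\PP$ is the set of pairs lying in a common cell.

\subsection{Covering the dense spots}

The greedy removal of dense spots is also the first step in the sparse decomposition of Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi~\cite{HKPSSS}. Here we collect the spots into partitions, and we allow $U$ to be unbounded.

\begin{lemma}\label{spots}
For every $\eps>0$ there is a $c>0$ such that the following holds for large $n$. If $A$ is symmetric, $0\le A\le U$ and $\tau(C_4,A)\ge\eps$, then $\ip A{1_{R_\PP}}\ge c$ for some partition $\PP$.
\end{lemma}
\begin{proof}
We first find one dense cell. Let $Z=\min\{A\circ A,2\}$. By \eqref{codeg} we have $\ip{A\circ A}Z\ge\eps/2$. Let $\sigma_z$ be the measure with mass $A(z,x)/m$ at each $x$; its total mass is at most $1$. Now $\ip{A\circ A}Z$ is the mean over $z$ of $\int Z\,d\sigma_z^2$. By convexity, the mean of
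\[
 \int Z(x_1,x_2)Z(x_2,x_3)Z(x_3,x_4)Z(x_4,x_1)\,d\sigma_z^4
\]
is therefore at least $(\eps/2)^4$. Summing over $z$ first, and applying Cauchy--Schwarz in $(x_1,\ldots,x_4)$, this mean is at most $\bigl(16\,\tau(K_{2,4},A)\,\tau(C_4,Z)\bigr)^{1/2}$. Hence $\tau(C_4,Z)\ge c_1=2^{-13}\eps^8$.

Since $\|Z\|_1\le1$, there are vertices $a,b$ such that $f=Z(a,\cdot)$ and $g=Z(\cdot,b)$ satisfy $\sum_{x,y}f(x)Z(x,y)g(y)\ge c_1m^2$. Put $h(z)=m^{-1}\sum_yA(z,y)g(y)$. As $Z\le A\circ A$, we have
\[
 \sum_{x,z}f(x)A(x,z)h(z)\ge c_1m^2.
\]
Both $f/2$ and $h/2$ take values in $[0,1]$ and have sum at most $m$, so they are convex combinations of indicators of sets of size at most $m$. Thus there is a set of at most $2m$ vertices over whose pairs $A$ sums to at least $c_1m^2/4$. Enlarging it, or passing to a random $m$-subset, we obtain an $m$-set $S$ with $\sum_{S\times S}A\ge c_1m^2/24$. (The diagonal of $A$ is zero, and a pair survives with probability at least $1/6$.)

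Let $c_2$ be the constant $c_1/24$ computed with $\eps/2$ in place of $\eps$. Take a maximal family of disjoint $m$-sets $S$ with $\sum_{S\times S}A\ge c_2m^2$, and let $W$ be their union. If $\la_n(W)\le\eps^2/100$, then by \eqref{ui} the restriction of $A$ to the complement of $W$ still has four-cycle density at least $\eps/2$. The argument above then gives a further set in this complement, a contradiction. Extending the family to a partition proves the lemma, with $c=c_2\eps^2/100$.
\end{proof}

Choose partitions $\PP_1,\PP_2,\ldots$ greedily. Write $R_j=R_{\PP_j}$, let $U^{(k)}$ be $U$ restricted to the complement of $R_1\cup\dots\cup R_k$, and take $\PP_{k+1}$ to maximize $\ip{U^{(k)}}{1_{R_{k+1}}}$. Since $\|U\|_1\le1$, and $\tau(C_4,U^{(k)})$ decreases with $k$, Lemma~\ref{spots} gives
\begin{equation}\label{tail}
 \lim_{k\to\infty}\limsup_{n\to\infty}\fn{U^{(k)}}=0.
\end{equation}
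This is the only property of the partitions that we shall use.

\subsection{Inside the cells}

In the next two lemmas $\PP=\PP(n)$ is any partition. We write $\E$ and $\PR$ for the choice of a uniformly random cell, followed by independent uniform vertices in that cell. The first lemma says that $U$ is asymptotically bounded by $1$ on large rectangles.

\begin{lemma}\label{upper}
For any $f,g:V_n\to[0,1]$ we have
\[
 \ip{U1_{R_\PP}}{f\otimes g}\le\ip{1_{R_\PP}}{f\otimes g}+o(1).
\]
\end{lemma}
\begin{proof}
For a cell $S$, let $a$ and $u$ be the means over $S\times S$ of $f(x)g(y)$ and $f(x)U(x,y)g(y)$. We must show that $\E u\le\E a+o(1)$. The degree bound gives $u\le\sqrt a\le1$. Two applications of Jensen's inequality show that the density of $K_{s,s}$ inside $S$ is at least $a^s(u/a)^{s^2}$. So for $\delta>0$,
\[
 \PR\bigl(a\ge\delta,\ u\ge(1+\delta)a\bigr)\le\delta^{-s}(1+\delta)^{-s^2}\,\tau(K_{s,s},U).
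\]
As $s$ is arbitrary, this probability is $o(1)$. Hence $\E u\le\E a+\delta+\sqrt\delta+o(1)$.
\end{proof}

For bounded functions it is standard that a small cut norm gives few four-cycles. For unbounded ones we set a large deviation probability of order $e^{-cs^2}$ against a change of measure that costs only $C^s$.

\begin{lemma}\label{cutC4}
For every $\eps>0$ there is a $\delta>0$ with the following property. If $D$ is symmetric, $|D|\le(U+1)1_{R_\PP}$ and $\limsup\cn D\le\delta$, then $\limsup\tau(C_4,D)\le\eps$.
\end{lemma}
\begin{proof}
Let $H=(U+1)1_{R_\PP}$. Its row means $h_z=m^{-1}\sum_xH(z,x)$ lie in $[1,2]$. Put $L=H\circ H$. Then $L\le(Q+3)1_{R_\PP}$, so $\E L^s\le4^s+o(1)$ for each $s$ by \eqref{codeg}, and $\E L^21_{L>5}\to0$. Let $Z$ be $D\circ D$ truncated to $[-5,5]$. As $|D\circ D|\le L$ and $h_z\le2$,
\begin{equation}\label{trunc}
 \tau(C_4,D)=\ip{D\circ D}Z+o(1),\qquad\cn Z\le2\cn D+o(1).
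\end{equation}
Note that $\cn Z$ is the average of the cut norms of $Z$ in the separate cells.

Fix $\gamma\in(0,1)$ and $s\ge2$, and for $x_1,\ldots,x_s$ in one cell set
\[
 \Phi=\max_{a\in[-1,1]^s}\binom s2^{-1}\sum_{i<j}a_ia_jZ(x_i,x_j).
\]
Then $0\le\Phi\le5$, and the maximum is attained at some $a\in\{-1,1\}^s$. Fix such a sign vector, and let $\theta=\gamma/50$. Using $e^u\le1+u+u^2$ for $|u|\le1$,
\begin{align*}
 \E\exp\Bigl(\theta\sum_{i<j}a_ia_jZ(x_i,x_j)\Bigr)
 &\le\E\prod_{i<j}\bigl(1+25\theta^2+\theta a_ia_jZ(x_i,x_j)\bigr)\\
 &\le(1+25\theta^2)^{\binom s2}+O_s(\cn Z).
\end{align*}
For the last step, expand the product, and in each term containing a factor $Z(x_i,x_j)$ condition on the variables other than $x_i$ and $x_j$. By Markov's inequality and a union bound over $a$,
\begin{equation}\label{ld}
 \PR(\Phi>\gamma)\le2^se^{-\gamma^2\binom s2/100}+O_s(\cn Z).
\end{equation}

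Let $\PR^*$ be the law obtained by choosing $z$ uniformly, and then the $x_i$ independently with probabilities proportional to $H(z,\cdot)$. Taking $a_i=D(z,x_i)/H(z,x_i)$ in the definition of $\Phi$, we find that
\[
 \ip{D\circ D}Z\le4\,\E^*\Phi\le4\gamma+20\,\PR^*(\Phi>\gamma).
\]
Since $h_z\ge1$, the density of $(x_1,\ldots,x_s)$ under $\PR^*$ with respect to $\PR$ is at most $m^{-1}\sum_z\prod_iH(z,x_i)$. The second moment of this function is $\E L^s$. Hence
\[
 \tau(C_4,D)\le4\gamma+20\bigl(4^s\,\PR(\Phi>\gamma)\bigr)^{1/2}+o(1).
\]
By \eqref{trunc} and \eqref{ld}, it suffices to choose $\gamma$ small, then $s$ large, and then $\delta$ small.
\end{proof}

\subsection{A counting lemma}

The next lemma allows us to alter the weight on any one edge of a cycle. Exposing a vertex whose neighbourhood is independent is a familiar device; compare \cite[Theorem~3.20]{BR} and~\cite{KRS}.

\begin{lemma}\label{count}
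Let $F$ be admissible, and let $uv$ be an edge lying on a cycle of $F$. There is a constant $C$ such that, for large $n$, all symmetric $D$, and all $f_w:V_n\to[-1,1]$,
\[
 \Bigl|\int D(x_u,x_v)\prod_{w\in V(F)}f_w(x_w)\,d\tau_{F-uv,n}\Bigr|\le C\fn D.
\]
\end{lemma}
\begin{proof}
Let $F_1$ be the component of $F-v$ containing $u$, and let $F_2=F-V(F_1)$. Let $N=\{u,w_1,\ldots,w_k\}$ be the set of neighbours of $v$ in $F_1$, so $k\ge1$. The integral equals $(nm^k)^{-1}\sum_{x_N}\Phi(x_N)\Psi(x_N)$. Here $\Psi$ is the normalized weighted number of extensions of $x_N$ to $F_1$, and
\[
 \Phi(x_N)=\frac1m\sum_zg(z)D(x_u,z)\prod_{i=1}^kU(x_{w_i},z),
\]
where $g(z)$ is the normalized weighted number of homomorphisms from $F_2$ sending $v$ to $z$.

If $F$ is triangle-free, then $N$ is independent, and $(nm^k)^{-1}\sum\Psi^2$ is at most the density of two copies of $F_1$ joined along $N$. Otherwise $U$ is bounded, and the same holds up to a constant factor, coming from the doubled edges inside $N$. In both cases this quantity is $O(1)$. Also,
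\[
 \frac1{nm^k}\sum\Phi^2=\ip{D\circ D}{(g\otimes g)\,Q^k}\le\fn D^2\,\|(g\otimes g)\,Q^k\|_2.
\]
The square of the last norm is at most the density of $K_{2,2k}$ with two copies of $F_2$ attached at each of the two special vertices, so it too is $O(1)$. Apply Cauchy--Schwarz.
\end{proof}

\section{Construction of the limit}\label{sec_limit}

We now prove Theorem~\ref{main}. We shall compactify the union of the vertex sets, much as one does in the bounded degree case~\cite{Elek,HLS}. Two points need care. Distinct cells must stay distinct in the limit, and the limit space must be fine enough to detect all the structure inside the cells.

\subsection{A compactification}

Fix partitions satisfying \eqref{tail}, and put $R_j^*=R_j\setminus(R_1\cup\dots\cup R_{j-1})$. Let $\rho_{j,n}$ be the uniform distribution on $R_j$. Let $E_j$ be the operator that averages a function over each cell of $\PP_j$, and let $Pf(x)=m^{-1}\sum_yU(x,y)f(y)$. These are positive contractions on $\ell^\infty(\bigsqcup_nV_n)$.

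The \emph{test measures} are the sequences $(\tau_{F,n})$, for $F$ connected, and $(\rho_{j,n})$. Each has bounded total mass. In Subsection~\ref{ss_sofic} we shall add countably many further test measures, functions and contractions to the construction. These depend only on the partitions.

By taking a weighted sum, we find measures $\Theta_n$ on $V_n^2$ of mass at most $1$ that dominate each two-vertex marginal of each test measure, up to a factor independent of $n$. Give the cells of $\PP_j$ distinct labels in $[0,1]$, and write $\ell_j(x)$ for the label of the cell of $x$. We may arrange that
\begin{equation}\label{labels}
 \int_{V_n^2\setminus R_j}|\ell_j(x)-\ell_j(y)|^{-1/2}\,d\Theta_n\le3,
\end{equation}
since for independent uniform labels the expectation is at most $8/3$.

Let $\A$ be a separable closed unital subalgebra of $\ell^\infty(\bigsqcup_nV_n)$ that contains the $\ell_j$ and is invariant under $P$ and the $E_j$. Map the vertices into $[-1,1]^{\mathbb N}$ by a dense sequence in the unit ball of $\A$, and let $X$ be the closure of the image. Then $X$ is compact and metrizable, and $\A=C(X)$. We regard vertices as points of $X$. We require one more property.
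\begin{enumerate}
\item[(W)] For each $j$, the symmetric continuous functions $b:X^2\to[0,1]$ have a uniformly dense subset with the following property. For each $b$ in it, some $\phi,\psi\in\A$ attain the maximum defining $\cn{U1_{R_j^*}-b1_{R_j}}$ for every $n$.
\end{enumerate}
To obtain this, start with any such algebra, choose a countable dense set of functions $b$ over it, adjoin maximizers for all these $b$ and all $j$, and close up under the operators. Repeat this countably often, and take the closure of the union.

Being positive operators on $C(X)$, $P$ and $E_j$ are given by measures $P_x$ and $\mu_{j,x}$ that depend continuously on $x\in X$. If $g=E_jg$, then $E_j((g-c)^2)=(g-c)^2$ for every constant $c$. Taking $c=g(x)$ shows that $g=g(x)$ almost everywhere for $\mu_{j,x}$. So $\mu_{j,x}$ is concentrated on $\{y:\mu_{j,y}=\mu_{j,x}\}$.

Pass to a subsequence along which $\la_n\to\la$ and all the test measures converge weakly. Then $x\mapsto\mu_{j,x}$ is a cell system on $(X,\la)$, and $\rho_{j,n}\to\rho_j$. The relation $R_j\subset X^2$ is closed. As the labels are distinct, its restriction to $V_n^2$ is the original $R_j$.

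If $T$ is a tree and $f_v\in\A$, then $\int\prod f_v\,d\tau_{T,n}=\int h\,d\la_n$, where $h\in\A$ is built from the $f_v$ by multiplying and applying $P$. Hence
\begin{equation}\label{trees}
 \tau_{T,n}\to\la(dx_o)\prod_{v\ne o}P_{x_{v^-}}(dx_v).
\end{equation}
In particular, $\pi=\la(dx)P_x(dy)$ is the limit of $\tau_{K_2,n}$, and so is symmetric.

\begin{lemma}\label{indic}
Let $\theta_n\to\theta$ be a test measure on $X^r$. If $h$ is a polynomial in continuous functions and the indicators $1_{R_j}(x_a,x_b)$, then $\int h\,d\theta_n\to\int h\,d\theta$.
\end{lemma}
\begin{proof}
Let $d_j(x,y)$ be $|\ell_j(x)-\ell_j(y)|$ plus the distance between $\mu_{j,x}$ and $\mu_{j,y}$ in a metric for weak convergence. The continuous functions $(1-d_j/\delta)_+$ decrease to $1_{R_j}$ as $\delta\to0$. By \eqref{labels}, they are within $3\sqrt\delta$ of $1_{R_j}$ in $L^1(\Theta_n)$, uniformly in $n$. Substitute them for the indicators, let $n\to\infty$, and then let $\delta\to0$.
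\end{proof}

\subsection{The local kernel}

On $R_i\cap R_j$ the measures $\rho_{i,n}$ and $\rho_{j,n}$ coincide. By Lemma~\ref{indic}, so do $\rho_i$ and $\rho_j$. This defines $\rho$, and shows that for almost every $x$:
\begin{enumerate}
\item[(a)] $\mu_{i,x}$ and $\mu_{j,x}$ agree on $S_i(x)\cap S_j(x)$, for all $i$ and $j$.
\end{enumerate}

By Lemmas~\ref{upper} and~\ref{indic}, we have $\int_{R_j}f\otimes g\,d\pi\le\int f\otimes g\,d\rho_j$ for continuous $f,g\ge0$. As the marginals of both measures are at most $\la$, the inequality extends to Borel rectangles, and hence to Borel sets. So $\pi\le\rho$ on $R$. Let $\ka$ be a symmetric $[0,1]$-valued Borel version of $d\pi/d\rho$ on $R$, extended by zero. For almost every $x$:
\begin{enumerate}
\item[(b)] $P_x=\ka(x,\cdot)\,\mu_{j,x}$ on $S_j(x)$, for all $j$.
\end{enumerate}

Let $\eta_x$ be the restriction of $P_x$ to the points sharing no cell with $x$. Apply Lemma~\ref{indic} to the path with two edges. For all $j$ and $k$ we obtain
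\[
 \int(\eta_x\times\eta_x)(R_j)\,d\la(x)\le\lim_n\ip{U^{(k)}\circ U^{(k)}}{1_{R_j}}\le\limsup_n\fn{U^{(k)}}^2.
\]
By \eqref{tail} the left side is zero. So for almost every $x$:
\begin{enumerate}
\item[(c)] $\eta_x(S)=0$ for every cell $S$.
\end{enumerate}

Delete a Borel null set containing the exceptions to (a)--(c). Then delete the null set of $x$ for which $P_x$ or some $\mu_{j,x}$ charges the deleted set, and repeat this countably often. On what remains, (a) gives (K1). Statements (b) and (c), together with (K1), give (K2). We thus have a local kernel $\K$. If $m=n$, then every $E_jf$ is constant on each $V_n$. Passing to a further subsequence along which these constants converge, we see that $\la$ is concentrated on a single cell.

\subsection{Convergence of the counts}

We claim that for every $\eps>0$ there is a function $B=\sum_{j\le k}b_j1_{R_j}$, with each $b_j$ symmetric and continuous, such that
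\begin{equation}\label{approx}
 \limsup_n\fn{U-B}\le\eps\qquad\text{and}\qquad\int|\ka-B|\,d\rho\le\eps.
\end{equation}
Choose $k$ so that $\limsup\fn{U^{(k)}}\le\eps/2$ and $\pi(\bigcup_{j>k}R_j^*)\le\eps/2$. Given $\delta>0$, choose $b_j$ as in (W) within $\delta$ of $\ka1_{R_j^*}$ in $L^1(\rho_j)$. With $\phi,\psi$ as in (W), Lemma~\ref{indic} gives
\[
 \cn{U1_{R_j^*}-b_j1_{R_j}}\to\Bigl|\int(\phi\otimes\psi)(\ka1_{R_j^*}-b_j)\,d\rho_j\Bigr|\le\delta.
\]
If $\delta$ is small enough, then $\limsup\fn{U1_{R_j^*}-b_j1_{R_j}}\le\eps/(2k)$ by Lemma~\ref{cutC4}. Taking also $\delta\le\eps/(2k)$, both parts of \eqref{approx} follow from the triangle inequality.

We now show, by induction on $e(F)$, that
\begin{equation}\label{weak}
 \tau_{F,n}\to\tau_F\quad\text{weakly, for every admissible }F.
\end{equation}
For trees this is \eqref{trees}. Otherwise, let $uv$ be an edge on a cycle, so that $F'=F-uv$ is admissible. Let $f=\prod_wf_w(x_w)$, where $f_w\in\A$ and $|f_w|\le1$. For large $n$,
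\begin{align*}
 \int f\,d\tau_{F,n}&=\int fB(x_u,x_v)\,d\tau_{F',n}+O(\eps)
 &&\text{by Lemma~\ref{count} and \eqref{approx}}\\
 &=\int fB(x_u,x_v)\,d\tau_{F'}+O(\eps)
 &&\text{by induction and Lemma~\ref{indic}}\\
 &=\int f\ka(x_u,x_v)\,d\tau_{F'}+O(\eps)
 &&\text{by Lemma~\ref{welldef} and \eqref{approx}.}
\end{align*}
The implied constants do not depend on $\eps$, and the last integral is $\int f\,d\tau_F$. The functions $f$ span a dense subspace of $C(X^{V(F)})$, so \eqref{weak} follows. In particular, $\tau(F,G_n)\to\tau(F,\K)$.

\subsection{The skeleton}\label{ss_sofic}

It remains to arrange that $\K$ is sofic. For $i<j$ and $r\ge1$, join a cell of $\PP_i$ to a cell of $\PP_j$ if they share at least $m/r$ vertices. This bipartite graph has degrees at most $r$, so it is a union of $r$ matchings. View each matching as an involution of the set of cells. We make three additions to the construction.
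\begin{itemize}
\item We put in $\A$ the functions $o_{ij}(x)=|S_i(x)\cap S_j(x)|/m$.
\item For each matching, we make $\A$ invariant under the operator that averages a function over the partner of $S_i(x)$, giving $0$ if there is none. We do the same with $S_j(x)$.
\item For each $i$ and each word $w$ in the involutions, we add as a test measure the law of $(x,y)$, where $x$ is uniform and $y$ is uniform in $w(S_i(x))$.
\end{itemize}

By the second addition, those involutions with $j\le k$ extend to continuous involutions of the compact space of cells $\{\mu_{j,x}:x\in X\}$, $j\le k$. They preserve $\nu$, which is the weak limit of the counting measures on cells multiplied by $m/n$. By the third addition and Lemma~\ref{indic}, the joint statistics of continuous functions and of the events $w(S)=S$ converge. The same is then true for colourings whose classes have null boundary. So the orbit relation of these involutions is sofic.

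Finally, Lemma~\ref{indic} applied to $\rho_{i,n}$ shows that $o_{ij}(x)=\mu_{i,x}(S_j(x))$ almost everywhere. If $o_{ij}(x)>1/r$, then $x$ is a limit of vertices with the same property. By continuity, one of the $r$ matchings exchanges $S_i(x)$ and $S_j(x)$. So, up to a null set, the $k$th skeleton is contained in the orbit relation. This completes the proof of Theorem~\ref{main}.\qed

\section{Comparison with the cut and partition metrics}\label{sec_compar}

The norm $\cn{\cdot}$ is the cut norm of~\cite{BR}, normalized by the overall density $p=mq/n$. Although it refers only to global cuts, it controls the counts at every scale.

\begin{theorem}\label{cutcount}
Let $(G_n)$ and $(G_n')$ satisfy Assumption~\ref{A} with the same $m$ and $q$, where $V(G_n)=V(G_n')$. If their normalized adjacency matrices satisfy $\cn{U-U'}\to0$, then $\tau(F,G_n)-\tau(F,G_n')\to0$ for every admissible $F$.
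\end{theorem}
\begin{proof}
It suffices to find, within any subsequence, a further subsequence along which the conclusion holds. The removal of high degrees changes $U$ and $U'$ by $o(1)$ in $\|\cdot\|_1$. Interleave the partitions chosen for the two graphs, so that \eqref{tail} holds for both. Carry out the construction of Section~\ref{sec_limit} with the test measures, operators and maximizers of both.

This gives two local kernels with the same space and the same cells. By hypothesis, their measures $\pi$ and $\pi'$ agree on products of continuous functions, so $\pi=\pi'$. Hence $P_x=P'_x$ for $\la$-almost every $x$, and $\ka=\ka'$ almost everywhere for $\rho$. By Lemma~\ref{welldef}, the densities agree.
\end{proof}

We next combine counts with partitions. Given a partition $(A_1,\ldots,A_k)$ of $V_n$, into parts of any sizes, form the vector of numbers
\[
 \tau_{F,n}\{x:x_v\in A_{c(v)}\text{ for all }v\},
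\]
indexed by admissible graphs $F$ with at most $r$ vertices and maps $c:V(F)\to[k]$. Let $\M_{k,r}(G_n)$ be the set of all such vectors. Define $\M_{k,r}(\K)$ as the closure of the corresponding set for Borel partitions of $X$.

For $r=2$, these sets are the unbalanced version of those defining the partition metric of~\cite[Section~6]{BR}. For bounded degree, their convergence for all $k$ and $r$ is the local--global convergence of~\cite{BR2,HLS}.

\begin{theorem}\label{lg}
In Theorem~\ref{main}, the subsequence and $\K$ may be chosen so that $\M_{k,r}(G_n)\to\M_{k,r}(\K)$ in the Hausdorff metric for all $k$ and $r$.
\end{theorem}
\begin{proof}
By compactness we may assume that each $\M_{k,r}(G_n)$ converges to a compact set $M_{k,r}$. For each point in a countable dense subset of $M_{k,r}$, choose partitions of the $V_n$ whose vectors converge to it, and put the indicators of their parts into $\A$. These extend to a partition of $X$ into clopen sets, so $M_{k,r}\subset\M_{k,r}(\K)$ by \eqref{weak}.

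Conversely, any Borel partition of $X$ can be approximated in measure by one whose parts have $\la$-null boundary. By Lemma~\ref{welldef} this changes its vector very little. By \eqref{weak}, the restrictions of the new partition to the $V_n$ have vectors converging to its vector.
\end{proof}

\section{Models and metrics}\label{sec_models}

In this section we prove Theorem~\ref{converse}. We shall cut $\K$ into leaves, approximate the leaves by finite weighted graphs, and glue these together independently. When no two cells overlap, the result is a version, with large pieces, of the model with clustering of Bollob\'as, Janson and Riordan~\cite{BJR}. This is the kind of model suggested in~\cite[Section~7.1]{BR}.

\subsection{Weighted graphs and leaves}

A \emph{weighted graph} is a finite set $V$ with vertex weights $w>0$ and symmetric edge weights $U\ge0$, loops allowed. Its densities are
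\[
 \tau(F,V)=\frac1{w(V)}\sum_{x\in V^{V(F)}}\prod_vw(x_v)\prod_{uv\in E(F)}U(x_u,x_v).
\]
Suppose that $U\le1$. Replace each $a\in V$ by $\lfloor w(a)m\rfloor$ vertices, and insert edges independently with probabilities $qU(a,b)$. Take as many disjoint copies of the result as fit into $n$ vertices, leaving $o(n)$ vertices isolated. Since $q=m^{-o(1)}$, non-injective homomorphisms are negligible, and the second moment method gives $\tau(F,G_n)\to\tau(F,V)$ in probability. By a diagonal argument, it therefore suffices to fix $r$ and to find weighted graphs with $U\le1$ whose densities, for $|F|\le r$, are arbitrarily close to those of $\K$.

Keep only $\PP_1,\ldots,\PP_k$, and delete from $\ka$ and $P$ the pairs in $R\setminus(R_1\cup\dots\cup R_k)$. This gives a local kernel, whose densities tend to those of $\K$ as $k\to\infty$. So we may assume that there are just $k$ cell systems.

For a class $L$ of the skeleton, the \emph{leaf} $L$ is the union of its cells. By (K1) it carries a $\sigma$-finite measure $\mu_L$ extending their measures. Set $\ka_L(x,y)=\ka(x,y)$ if $x$ and $y$ share a cell of $L$, and $\ka_L(x,y)=0$ otherwise.

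For $i,j\le k$, write $i\approx_xj$ if $S_i(x)$ and $S_j(x)$ lie in the same class. A \emph{port} is a pair $(x,I)$ with $I$ a class of $\approx_x$; it represents $x$ in one leaf. Give the ports the product of $\la$ and counting measure. As $\nu$ is invariant, choosing a port from this measure, and then a point from the measure on its leaf, gives a symmetric measure on pairs of ports. The $L^1$ norms of functions on ports, and of kernels on leaves, refer to these measures.

For a connected graph $H$ with root $o$, let $h_H:X\to[0,1]$ be the density of the $x_o$-marginal of $\tau_H$. If $H$ is the union of two rooted graphs sharing only the root, then $h_H$ is the product of their functions. Otherwise, unless $H$ is a single vertex, $o$ lies in just one block $B$, which is an edge or is $2$-connected. A rooted graph $H_v$ hangs from each other vertex $v$ of $B$, and
\begin{equation}\label{recur}
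 h_H=T_B\bfh,\qquad\bfh=(h_{H_v})_{v\ne o}.
\end{equation}
Here $T_B\bff$ is the density of the $x_o$-marginal of $\prod_{v\ne o}f_v(x_v)\,\tau_B$. The same recursion holds in a weighted graph.

If $(x,I)$ is a port with leaf $L$, put
\[
 T_{B,I}\bff(x)=\int\prod_{uv\in E(B)}\ka_L(x_u,x_v)\prod_{v\ne o}f_v(x_v)\,d\mu_L(x_v),\qquad x_o=x.
\]
If $(x,I)$ is not a port, put $T_{B,I}\bff(x)=0$.

\begin{lemma}\label{blocks}
For almost every $x$ we have $T_B\bff(x)=\sum_IT_{B,I}\bff(x)$ if $B$ is $2$-connected. If $B$ is an edge, the same holds with the extra term $\eta f(x)=\int f\,d\eta_x$.
\end{lemma}
\begin{proof}
Cells in different leaves do not overlap, so $P_x$ is the sum of $\eta_x$ and the measures $\ka_L(x,\cdot)\mu_L$ over the ports of $x$. This deals with an edge.

Let $B$ be $2$-connected. Each edge is missing from some spanning tree, so for $\tau_B$-almost every tuple the ends of each edge share a cell. Given edges $uv$ and $wv$, take a spanning tree in which $u$ is the only neighbour of $v$. By (K2), $P_{x_u}$ gives measure zero to each intersection $S_i(x_u)\cap S_j(x_w)$ of non-overlapping cells. So, almost everywhere, any cell containing $x_u$ and $x_v$ overlaps any cell containing $x_w$ and $x_v$. By connectedness, all the cells shared along edges of $B$ belong to one leaf. Splitting \eqref{tauF} according to this leaf gives the result.
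\end{proof}

We shall use one more observation, valid both in the leaves and in weighted graphs. As long as the kernel, the degrees and the functions $f_v$ stay bounded, changing the kernel or some $f_v$ by $\delta$ in $L^1$ changes these rooted densities by $O(\delta)$ in $L^1$. To see this, take a spanning tree containing the edge, or rooted at the vertex, that is being changed.

\subsection{Approximating the leaves}

Fix $\delta>0$. In what follows, the constants in $O(\delta)$ depend only on $k$ and $r$. Let $\T$ be a finite Borel partition of $X$ into \emph{types} of positive measure, with $\approx_x$ constant on each type up to a null set. We use a bar for averaging over types.

Divide each leaf into \emph{pieces}: the port $(x,I)$ goes into the piece determined by the cell $S=S_{\min I}(x)$ and the type $t$ of $x$. This piece has \emph{label} $(t,I)$ and weight $\mu_S(t)$. Let $\bar\ka_L$ be $\ka_L$ averaged over pairs of pieces. By martingale convergence we may choose $\T$ so fine that the following hold.
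\begin{itemize}
\item The kernels $\bar\ka_L$ are within $\delta$ of the $\ka_L$ in $L^1$.
\item Each of the functions $h_H$ and $T_{B,I}\bfh$ arising for $|H|\le r$ is within $\delta$ in $L^1$ of its average over types.
\end{itemize}
For the first statement, apply martingale convergence to each pair of cells, and then use the integrability of $\ka$.

The pieces form a weighted graph whose edges join cells in the same class of the skeleton. By the theorem of Feldman and Moore~\cite{FM}, the skeleton is the union of the graphs of countably many Borel involutions. Keep only the edges along finitely many of these, and round all weights down to finitely many values. This changes the relevant densities as little as we like. The weighted graph is now given by a local rule from finitely many involutions and a finite colouring of the cells.

Apply the same rule to a finite approximation provided by soficity, with about $N$ cells in each system. By taking disjoint copies, we may make $N$ as large as we wish. Delete the few vertices near which the approximation fails, and correct the total weights by further small deletions and by adding isolated vertices. We obtain a weighted graph $(\tilde V,w,\tilde U)$ with the following properties.
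\begin{enumerate}
\item[(i)] We have $\tilde U\le1$, and $\sum_bw(b)\tilde U(a,b)\le1$ for every $a$.
\item[(ii)] Each vertex $a$ has a label $(t(a),I(a))$, and the vertices with label $(t,I)$ have total weight exactly $N\la(t)$.
\item[(iii)] Write $\tilde T_B$ for the rooted densities in $\tilde V$. For each pair $B,\bfh$ arising in \eqref{recur},
\[
 \frac1N\sum_aw(a)\,\Bigl|\tilde T_B\bar\bfh(a)-\overline{T_{B,I(a)}\bfh}\,(t(a))\Bigr|=O(\delta).
\]
\end{enumerate}
Property (iii) holds because the corresponding statement holds for the pieces, by the choice of $\T$, and it concerns only neighbourhoods of bounded radius.

\subsection{Gluing}

A vertex $v$ of our final weighted graph $V$ consists of a type $t$ together with, for each class $I$ belonging to $t$, a vertex $a_I(v)\in\tilde V$ with label $(t,I)$. Set
\[
 w(v)=N\la(t)\prod_I\frac{w(a_I(v))}{N\la(t)}.
\]
Thus $w(V)=N$, the type $t$ has probability $\la(t)$, and given the type the $a_I$ are independent. The vertices using a given $a\in\tilde V$ have total weight $w(a)$. For $v$ and $v'$ of types $t$ and $t'$, set
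\begin{equation}\label{glue}
 U(v,v')=\sum_{I,I'}\tilde U\bigl(a_I(v),a_{I'}(v')\bigr)+\frac{\int_t\eta_x(t')\,d\la(x)}{N\la(t)\la(t')}.
\end{equation}
For large $N$ we have $U\le k^2+1$, and all weighted degrees are at most $k+1$. By independence and (i), for $I\ne I'$ and any $a,a'\in\tilde V$,
\begin{equation}\label{twoports}
 \sum_vw(v)\,\tilde U(a,a_I(v))\,\tilde U(a',a_{I'}(v))=O(1/N).
\end{equation}
Here and below, the constants in $O(1/N)$ may depend on $\T$.

Let $B$ be $2$-connected, and expand its density in $V$ using \eqref{glue} on each edge. A term using the last summand on some edge is $O(1/N)$: leave that edge out of the spanning tree. So is a term in which some vertex $v$ uses different classes $I$ on two of its edges: take a spanning tree in which one of these two edges is the only edge at $v$, and apply \eqref{twoports}. The remaining terms count homomorphisms into $\tilde V$. Hence, if the $f_v$ are bounded functions of the type, the rooted densities in $V$ satisfy
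\begin{equation}\label{modelblocks}
 T_B^V\bff(v)=\sum_I\tilde T_B\bff(a_I(v))+O(1/N)\quad\text{in }L^1.
\end{equation}
If $B$ is an edge, this holds exactly, with the extra term $\overline{\eta f}(t)$.

Take $N$ large. We claim that for $|H|\le r$, the rooted density $h_H^V$ in $V$ is within $O(\delta)$ in $L^1$ of the function $\bar h_H$ of the type. We use induction on $|H|$. The product step follows from the choice of $\T$. In the step \eqref{recur}, the induction hypothesis, \eqref{modelblocks} and (iii) give
\[
 h_H^V=T_B^V\bar\bfh+O(\delta)=\sum_I\overline{T_{B,I}\bfh}+O(\delta)\quad\text{in }L^1,
\]
with the extra term $\overline{\eta h}$ if $B$ is an edge. By Lemma~\ref{blocks}, the main term is $\bar h_H$. This proves the claim. Integrating, $\tau(F,V)=\tau(F,\K)+O(\delta)$ whenever $|F|\le r$.

Finally, replace $U$ by $\min\{U,1\}$. For $u_i\in[0,1]$ we have $(\sum u_i-1)_+\le\sum_{i<j}u_iu_j$. By \eqref{twoports}, the product of two different summands in \eqref{glue} has $L^1$ norm $O(1/N)$. So the densities change by $O(1/N)$. This completes the proof of Theorem~\ref{converse}.\qed

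\section{Discussion and closing remarks}

Theorems~\ref{main} and~\ref{converse} say that, as far as admissible counts can tell, graphs of intermediate density are built from three ingredients. These are kernels on cells, a countable pattern of overlaps between cells, and a locally tree-like way of joining the resulting leaves. For these metrics, the random graphs of Section~\ref{sec_models} provide the models sought in \cite[Question~7.1]{BR}, with the qualification that a finite approximation to the skeleton is part of the data. We know of no way to avoid this in general. Already for bounded degree, the disproof of the Aldous--Lyons conjecture~\cite{BCLV,BCV} shows that not every graphing has finite approximations.

Neither restriction in the locally sparse case can simply be dropped. The graphs $K_r^{\otimes r^2}$ of~\cite{SSTZ} satisfy Assumption~\ref{A} with $m=n$ and converge in the cut metric to the kernel $1$, but their normalized triangle count tends to $1/e$. So Theorem~\ref{cutcount}, and the single-cell case of Theorem~\ref{main}, fail for triangles. The same calculation applied to $K_r^{\otimes r^3}$ shows that every normalized count is bounded, while that of $C_4$ is $(1+(r-1)^{-3})^{r^3}\to e$. These graphs also converge to $1$ in the cut metric. So in Theorem~\ref{cutcount} it is not enough to bound each count separately.

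Two questions remain. We have not proved a uniqueness theorem: the cells are far from canonical, and one would like to describe when two local kernels have the same densities, as one can for kernels and for graphings (see~\cite{Lbook}). Also, we count homomorphisms, and so Assumption~\ref{A} excludes non-trivial sequences in which $q$ is polynomially small in $m$. There one should count embeddings of a restricted family of graphs, as in~\cite[Section~5]{BR}, and we do not know whether local kernels still describe the limits.

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons, Processes on unimodular random networks, {\em Electron. J. Probab.} {\bf 12} (2007), 1454--1508.

\bibitem{BSz} \'A.~Backhausz and B.~Szegedy, Action convergence of operators and graphs, {\em Canad. J. Math.} {\bf 74} (2022), 72--121.

\bibitem{BS} I.~Benjamini and O.~Schramm, Recurrence of distributional limits of finite planar graphs, {\em Electron. J. Probab.} {\bf 6} (2001), no.~23.

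\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan, Sparse random graphs with clustering, {\em Random Structures Algorithms} {\bf 38} (2011), 269--323.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, Metrics for sparse graphs, in {\em Surveys in Combinatorics 2009}, London Math. Soc. Lecture Note Ser. {\bf 365}, Cambridge University Press (2009), pp.~211--287.

\bibitem{BR2} B.~Bollob\'as and O.~Riordan, Sparse graphs: metrics and random models, {\em Random Structures Algorithms} {\bf 39} (2011), 1--38.

\bibitem{BCCZ} C.~Borgs, J.T.~Chayes, H.~Cohn and Y.~Zhao, An $L^p$ theory of sparse graph convergence I, {\em Trans. Amer. Math. Soc.} {\bf 372} (2019), 3019--3062.

\bibitem{BCLSV} C.~Borgs, J.T.~Chayes, L.~Lov\'asz, V.T.~S\'os and K.~Vesztergombi, Convergent sequences of dense graphs I, {\em Adv. Math.} {\bf 219} (2008), 1801--1851.

\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky and T.~Vidick, The Aldous--Lyons conjecture I: subgroup tests, \texttt{arXiv:2408.00110}.

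\bibitem{BCV} L.~Bowen, M.~Chapman and T.~Vidick, The Aldous--Lyons conjecture II: undecidability, \texttt{arXiv:2501.00173}.

\bibitem{Elek} G.~Elek, Note on limits of finite graphs, {\em Combinatorica} {\bf 27} (2007), 503--507.

\bibitem{EL} G.~Elek and G.~Lippner, Sofic equivalence relations, {\em J. Funct. Anal.} {\bf 258} (2010), 1692--1708.

\bibitem{FM} J.~Feldman and C.C.~Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras I, {\em Trans. Amer. Math. Soc.} {\bf 234} (1977), 289--324.

\bibitem{Frenkel} P.E.~Frenkel, Convergence of graphs with intermediate density, {\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 3363--3404.

\bibitem{HLS} H.~Hatami, L.~Lov\'asz and B.~Szegedy, Limits of locally--globally convergent graph sequences, {\em Geom. Funct. Anal.} {\bf 24} (2014), 269--296.

\bibitem{HKPSSS} J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein and E.~Szemer\'edi, The approximate Loebl--Koml\'os--S\'os conjecture I: the sparse decomposition, {\em SIAM J. Discrete Math.} {\bf 31} (2017), 945--982.

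\bibitem{KRS} Y.~Kohayakawa, V.~R\"odl and P.~Sissokho, Embedding graphs with bounded degree in sparse pseudorandom graphs, {\em Israel J. Math.} {\bf 139} (2004), 93--137.

\bibitem{KLS1} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy, Measures on the square as sparse graph limits, {\em J. Combin. Theory B} {\bf 138} (2019), 1--40.

\bibitem{KLS2} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy, Subgraph densities in Markov spaces, \texttt{arXiv:2206.04493}.

\bibitem{Lbook} L.~Lov\'asz, {\em Large Networks and Graph Limits}, AMS Colloquium Publications {\bf 60} (2012).

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, Limits of dense graph sequences, {\em J. Combin. Theory B} {\bf 96} (2006), 933--957.

\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao, A counterexample to the Bollob\'as--Riordan conjectures on sparse graph limits, {\em Combin. Probab. Comput.} {\bf 30} (2021), 796--799.

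\end{thebibliography}

\end{document}
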